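\documentclass[aps,twocolumn,amsmath,letterpaper]{revtex4-1}
\usepackage{amssymb}

\begin{document}
\title{Exact Results for a Hierarchy of Multi-Lane ``Entropy Machines''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an analytical treatment of the model of Yesil and Yalabik, in which columns of information-driven climbers feed in turn on one stream of bits. For the first column of the open system we prove that a transition occurs at a finite entry rate. For a fast heat bath we find the density profile in closed form. The critical density is then $1-\frac12\sqrt{1-e^{-E_0/k_BT}}$, rather than the value $1/2$ suggested by simulation. On a rapidly refreshed ring of any size, we obtain the power of every column from the East model, and show that the total is independent of the number of climbers. For all parameters, the relative entropy of the stream with respect to equilibrium after $j$ columns is at least of order $j^{-2}$. For the two-level ring at $E_0=k_BT\ln2$ we solve the whole hierarchy at any refresh period, and find that the power of column $j$ decays as $j^{-3/2}$.
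\end{abstract}
\maketitle

\section{Introduction}

Landauer's analysis of computation \cite{Landauer} put the entropy of stored data on the same footing as that of a heat bath. An ordered memory is in this sense a fuel, which is spent by being randomized.

Mandal {\em et al.}~constructed solvable devices which run on this fuel, supplied as a tape of bits \cite{MJ,MQJ}. Correlations along the tape were later included in the entropy balance \cite{BMC}. Machines acting in series on one tape have been studied by passing single-bit probabilities from each machine to the next \cite{Dutta}, and specially designed cascades have been used to study optimal work extraction \cite{Merhav}.

Yesil and Yalabik \cite{YY} introduced a many-body version of this problem. Machines climb energy ladders, exclude one another, and hand their used bits to the next ladder. Monte Carlo runs with 40 such columns gave three findings. The first column has a transition to a profile independent of the entry rate, at a density of about $0.5$. The total use of the resource does not depend on the entry rate. The energy gained by column $j$ falls roughly as $j^{-1.8}$. We know of no analytical results for the interacting system.

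In this work we derive exact statements of all three kinds. We prove the transition and compute the profile and critical density for a fast bath [Eqs.~(\ref{general})--(\ref{crit})]. We obtain the power of all columns, and a sum rule, for rapidly refreshed rings [Eqs.~(\ref{east}) and (\ref{sumrule})]. We then show that the tape can never relax exponentially along the hierarchy [Eq.~(\ref{Dbound})], and solve a case in which the power law is found exactly [Eqs.~(\ref{gf}) and (\ref{tail})].

The model belongs with the boundary-driven and multilane exclusion processes \cite{Krug,Curatolo}, and we borrow several tools from that field. These are the factorized steady states of Evans, Majumdar and Zia \cite{EMZ}, and the subadditivity and coupling method of Rost \cite{Rost}. With a fast bath, the bulk of the first column turns out to be a $q$-Hahn TASEP \cite{Pov,Corwin}, whose limit shape was given by Vet\H{o} \cite{Veto}. Our ring solution splits a vertex rule into a linear part and uncorrelated noise, as Borodin and Gorin did for the six-vertex model \cite{BG}.

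The exponent $1.8$ of Ref.~\cite{YY} refers to a finite-time run on semi-infinite ladders, and we do not derive it. Our exact exponent is for the smallest ring at one temperature.

\section{The Building Block}

A machine steps up by an energy $E_0$ at rate $\omega_u$ while turning a bit from zero to one. It reverses this step at rate $\omega_d$. The bit is replaced after each period $\tau$. We write $\Omega=\omega_u+\omega_d$ and
\[
x=\frac{\omega_u}{\omega_d}=e^{-E_0/k_BT},\qquad p=\frac{x}{1+x}.
\]
A machine given a zero ends the period one step higher with probability $\theta=p(1-e^{-\Omega\tau})$. Given a one, it ends one step lower with probability $\theta/x$. If such machines are put in series and fed zeros, the $j$th one climbs
\begin{equation}\label{expo}
s_j=\theta e^{-(j-1)\Omega\tau}
\end{equation}
steps per period \cite{YY}. The output bits are independent, and the fraction of ones tends exponentially to $p$.

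In a column, every level has its own bit and holds at most one machine. A step up requires an empty target and zeros at both levels, and it sets the bit of the target. Denote a machine on a zero by $\mathsf A$, a machine on a one by $\mathsf B$, and an empty level (a hole) with a zero by $\mathsf O$. Holes with a one are inert. Reading upwards, the only moves are
\begin{equation}\label{move}
\mathsf{AO}\xrightarrow{\ \omega_u\ }\mathsf{OB},\qquad
\mathsf{OB}\xrightarrow{\ \omega_d\ }\mathsf{AO}.
\end{equation}

Within a period, a column splits into independent cells. A cell consists of an $\mathsf O$, the full run of $\mathsf A$'s just below it, and the full run of $\mathsf B$'s just above it. Cells are disjoint and have the form $\mathsf A^{k-m}\mathsf O\mathsf B^m$. The top letter of a cell never becomes $\mathsf A$, and its bottom letter never becomes $\mathsf B$, so no move crosses a cell boundary. In each cell $m$ therefore performs a walk on $\{0,\dots,k\}$, with rate $\omega_u$ upwards and $\omega_d$ downwards.

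Let $\varphi(m|k)$ be the distribution of this walk at time $\tau$, starting from $m=0$. We shall use the bounds
\begin{equation}\label{sandwich}
\varphi_-(\cdot|k)\preceq\varphi(\cdot|k)\preceq\varphi_+(\cdot|k),
\end{equation}
where $\preceq$ is stochastic order and
\begin{gather*}
\varphi_\pm(m|k)=f_\pm(m)\Big/\sum_{l=0}^kf_\pm(l),\\
f_-(m)=\varphi(m|\infty),\qquad f_+(m)=x^m .
\end{gather*}
The upper bound holds at all times. Indeed, $\varphi_+$ is the equilibrium of the walk, and two walks driven by the same Poisson clocks do not cross.

For the lower bound, let $P_m(t)$ solve the master equation of the walk, and put $R_m=P_{m+1}/(xP_m)$. For $0\le m<k$,
\[
\frac{d\ln R_m}{dt}=\omega_u(R_{m+1}-R_m)+\omega_d\Big(\frac1{R_m}-\frac1{R_{m-1}}\Big),
\]
with $R_{-1}=R_k=1$. The right side increases with $R_{m\pm1}$, so ordered initial and boundary data give ordered solutions \cite{Smith}. Start from $R_m=\epsilon<1$. Then $R_m\le1$ at all times. A cell of size $k'>k$ thus has $R_k\le 1$, and so its $R_0,\dots,R_{k-1}$ are at most those of the cell of size $k$. Letting $\epsilon\to0$ and $k'\to\infty$ shows that $\varphi(m|k)/\varphi(m|\infty)$ is nondecreasing in $m\le k$. This implies the lower bound.

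\section{The Model}

Columns $j=1,2,\dots$ stand side by side \cite{YY}. We call the bits of one column a tape. After each period every tape moves one column to the right, and column 1 receives a tape of zeros. We measure time in each column by the number $n$ of these tapes that it has processed.

There are two geometries. In the {\em ring}, each column has $L\ge2$ periodic levels and $M$ machines, with $0<M<L$. In the {\em race}, the levels are $i=0,1,\dots$, the columns start empty, and an $\mathsf O$ at level 0 receives a machine at rate $\alpha$. We take an entry to set the bit, like any other upward step. This is what gives the leftmost columns the advantage at entry noted in Ref.~\cite{YY}. We put $a=\alpha\tau$.

The first column of the race is best described through its holes. Hole $\ell\ge1$ starts at level $\ell-1$ and has descended by $X_\ell(n)$ after $n$ periods. An entry takes the lowest hole from level $0$ to level $-1$, where it retires with $X_\ell=\ell$. We set $X_0=0$ and let $N(n)$ count the retired holes. If $h_n(i)$ is the number of machines at levels $\ge i$, then $h_n(0)=N(n)$, and for $m\ge1$
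\begin{equation}\label{hX}
h_n(i)\ge m\iff X_{i+m}(n)\ge m .
\end{equation}

At the start of a period, each remaining hole heads a cell $\mathsf A^k\mathsf O$ with gap $k=X_{\ell-1}-X_\ell$. The holes therefore descend independently, by amounts drawn from $\varphi(\cdot|k)$. We call this the bulk rule. The lowest hole also retires at rate $\alpha$ while its walk is at $m=k$. By the upper bound in (\ref{sandwich}), this has probability at most $ax^k$ per period.

By the {\em fast bath} we mean the limit of these rules as $\Omega\tau\to\infty$ at fixed $x$ and $a$. The walk then spends a fraction $\varphi_+(k|k)$ of the period at $m=k$. The bulk rule becomes $\varphi_+$, and the lowest hole retires with probability
\begin{equation}\label{retire}
1-\exp[-a\varphi_+(k|k)],
\end{equation}
following $\varphi_+$ otherwise.

These rules preserve order. During a period, $X_\ell$ walks between its own initial value and that of $X_{\ell-1}$. With common clocks, raising either limit, or $\alpha$, cannot lower the result. We may therefore draw each move by inverting its distribution function at a uniform random number, one for each hole and period, shared by all processes. If $X\le X'$ initially, this then remains so. The same is true if one process follows our rules and the other follows a slower rule (for $X$) or a faster rule (for $X'$).

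We compare with the steady states of the rules $\varphi_\pm$ on the infinite line \cite{EMZ}. Fix $0\le z<1$. Let the gaps be $k_\ell=m_\ell+m'_\ell$, with all terms independent and with weights $f_\pm(m)z^m$ and $z^{m'}$. Given $k_\ell$, the variable $m_\ell$ has law $\varphi_\pm(\cdot|k_\ell)$, so it can serve as the descent. The new gaps $m_{\ell-1}+m'_\ell$ have the same joint law as the old ones. Let
\begin{equation}\label{vk}
v=\langle m\rangle,\quad \kappa=v+\frac z{1-z},\quad
J=\frac v{1+\kappa},\quad \rho=\frac\kappa{1+\kappa}
\end{equation}
be the mean descent, mean gap, current per period and density. In such a state
\begin{equation}\label{linear}
X_\ell(n')=X_0(0)+vn'-\kappa\ell+o(n)
\end{equation}
for $\ell,n'=O(n)$. To see this, average the total descent over $n$ neighboring holes. Descents in one period are independent, so this average is $vn'+O(\sqrt n)$. The descent of any one of these holes differs from it by fluctuations of sums of gaps, which are also $O(\sqrt n)$.

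Throughout, limits are in probability and integer parts are omitted. Monotonicity in $\ell$ and $n$ makes limits such as (\ref{linear}) locally uniform.

\section{Results}

{\em The first column.} For every $T$ and $\tau$ there is a convex function $g$, independent of $\alpha$, such that for $y\ge0$
\begin{equation}\label{general}
\frac{h_n(yn)}n\le g(y)+o(1),\ \text{ with equality if }\alpha\ge\omega_u .
\end{equation}
It satisfies $g_-\le g\le g_+$, where $g_\pm(y)=\sup_z[J-\rho y]$ is computed from (\ref{vk}) with $f_\pm$. As $\Omega\tau\to\infty$ it tends to
\begin{equation}\label{shape}
g_+(y)=\tfrac12-y-\tfrac12\sqrt{(1-x)\left[(1-y)^2-y^2/x\right]}
\end{equation}
for $y\le p$, and to zero for $y>p$. The density at level $yn$ is $-g'(y)$.

At most $1-e^{-a}$ machines enter per period on average, while $g(0)\ge g_-(0)>0$. Equality in (\ref{general}) thus fails for small $\alpha$. By monotonicity in $\alpha$, there is a critical rate $0<\alpha_c\le\omega_u$ above which the profile is exactly $g$.

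For the fast bath we can describe both phases. Here $f=f_+$, the current $J(z)$ has its maximum at $z_c=1/(1+\sqrt{1-x})$, and for every $a>0$
\begin{equation}\label{fast}
\frac{h_n(yn)}n\to\max_{z\le z_a}\,[J(z)-\rho(z)y]
\end{equation}
for some $z_a\le z_c$. This is a plateau of density $\rho(z_a)$, joined to the $\alpha$-independent front (\ref{shape}). With $v_c=v(z_c)=(1-x)^{-1/2}-1$, the plateau obeys
\begin{equation}\label{za}
\min(a,v_c)\le v(z_a)\le e^a-1 .
\end{equation}
It disappears at the transition, where
\begin{equation}\label{crit}
\rho_c=1-\tfrac12\sqrt{1-x},\qquad \ln(1+v_c)\le\alpha_c\tau\le v_c .
\end{equation}

This is the structure seen in Fig.~5 of Ref.~\cite{YY}. The critical density, however, exceeds $1/2$ at every $T>0$. At $k_BT=E_0$ we find $\rho_c\approx0.602$ and $0.229<\alpha_c\tau<0.258$. Above the transition, the energy $u_1=\sum_{i\ge1}h_n(i)$ of the column follows by integrating (\ref{shape}):
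\[
\frac{u_1}{n^2}\to\frac{x}{4\sqrt{1-x}}-\frac{\sqrt x\,(2\arctan\sqrt x-\arcsin\sqrt x)}{4(1-x)} .
\]
We derive these statements in five steps.

(i) {\em Existence of limits.} Let $Z$ follow the bulk rule, with $Z_0=\infty$ and $Z_\ell(0)=0$ for $\ell\ge1$. Any process $X$ following the bulk rule is nonincreasing in $\ell$, so comparison gives
\begin{equation}\label{restart}
X_{\ell+\ell'}(n+n')\le X_\ell(n)+Z'_{\ell'+1}(n'),
\end{equation}
where $Z'$ is a copy of $Z$ independent of the past. Likewise, $N(n+n')-N(n)$ is dominated by an independent copy of $N(n')$, since the empty column is the highest state with a given $N$.

The means of $Z_{\ell+1}(n)$ and $N(n)$ are therefore subadditive, and converge after division by $n$. Sums of independent copies bound the upward deviations. Since the means cannot fall below their limits, downward deviations are excluded as well. Hence
\[
N(n)/n\to c,\qquad Z_{\xi n}(n)/n\to\gamma(\xi)\quad(\xi>0),
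\]
with $\gamma$ convex and nonincreasing. In view of (\ref{hX}), we define $g(y)$ by $g=\gamma(y+g)$. This maps the line $v-\kappa\xi$ to the line $J-\rho y$. We write $\xi_0=g(0)$ for the fixed point of $\gamma$.

(ii) {\em The shape.} A steady state with $X_1(0)=0$ starts below $Z$. By (\ref{sandwich}) and (\ref{linear}), $\gamma$ lies above all lines $v-\kappa\xi$ of $f_-$. In the same way, the fast-bath function $\gamma_+$ lies above all lines of $f_+$, and $\gamma\le\gamma_+$.

Conversely, suppose that $\gamma_+$ has derivative $-\kappa(z)$ at $\xi$. At time $n$, on the labels between $(\xi-\delta)n$ and $\xi n$, place the steady state $z$ above $Z$. This can be done with an excess of only $n\,o(\delta)$ at the label $\xi n$. No other labels affect that hole during the next $\delta n$ periods. Thus
\[
(1+\delta)\,\gamma_+\!\Big(\frac{\xi}{1+\delta}\Big)\le\gamma_+(\xi)+v\delta+o(\delta),
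\]
which gives $\gamma_+(\xi)\le v-\kappa\xi$. Such $\xi$ are dense, so $\gamma_+$ is the supremum of its lines. This proves $g_-\le g\le g_+$. As $\Omega\tau\to\infty$ we have $f_-\to(1-x)f_+$, and the bounds merge.

For $f_+$ one finds $v=xz/(1-xz)$ and
\[
J=\frac{xz(1-z)}{1-xz^2},\qquad 1-\rho=\frac{(1-z)(1-xz)}{1-xz^2}.
\]
With $\rho_0=\rho-J$, these give $J(1-J)=x\rho_0(1-\rho_0)$ and $J<1/2$. So $J$ is strictly concave in $\rho_0$, and hence in $\rho$. Maximizing $(1-y)J-y\rho_0$ yields (\ref{shape}). The maximum of $J$ is at $1-2z+xz^2=0$, which yields $z_c$, $v_c$ and $\rho_c=\rho(z_c)$.

The rule $\varphi_+$ is the $q$-Hahn rule with $(q,\mu,\nu)=(x,x,x^2)$, so (\ref{shape}) is a case of the shape in Ref.~\cite{Veto}. The proof there assumes $q\le\nu$, which fails here.

(iii) {\em Upper bound for the race.} For $0\le t<1$, $\xi\ge\xi_0$ and $\epsilon>0$, we claim that
\begin{equation}\label{ray}
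\frac1nX_{[ct+(1-t)\xi+\epsilon]n}(n)\le ct+(1-t)\gamma(\xi)+o(1).
\end{equation}
At time $tn$, all $X_\ell\le N(tn)=ctn+o(n)$. Divide the remaining time into a fixed large number of intervals of length $n'$. At the start of interval $r=0,1,\dots$, consider the hole $\ell_r=(ct+\epsilon)n+r\xi n'$. Suppose that $X_{\ell_r}\le ctn+r\gamma(\xi)n'+o(n)$, as is true for $r=0$. Since $\gamma(\xi)\le\xi$, this hole is at a level at least $\epsilon n-o(n)$.

Under the bulk rule it descends at most $n'x/(1-x)+o(n)$ in the interval. For small $n'/n$ it thus stays above level $\epsilon n/2$. If it is the lowest hole and is at level $k$, its move differs from the bulk move with probability at most $(k+1)ax^k$. With probability tending to one this never happens. Then (\ref{restart}) applies and gives the hypothesis for $r+1$, which proves (\ref{ray}).

Taking $t=0$ and using (\ref{hX}) gives the inequality in (\ref{general}), and in particular $c\le\xi_0$. If $\alpha\ge\omega_u$, retirement is at least as fast as a bulk step, and it is never undone. Induction on $n$ then gives $X_\ell\ge\min(Z_\ell,\ell)$, and equality in (\ref{general}) follows.

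(iv) {\em The plateau.} For the fast bath, $c\le\xi_0=J(z_c)$, so we may define $z_a\le z_c$ by $J(z_a)=c$. The line $v-\kappa\xi$ of $z_a$ passes through $(c,c)$ and touches $\gamma_+$ at some $\xi_a\ge\xi_0$. Using (\ref{ray}) with $\xi=\xi_a$ and all $t$, and with $t=0$ and all $\xi\ge\xi_a$, gives the upper bound in (\ref{fast}).

For the lower bound, take a steady state $X'$ with $z\le z_a$ and $X'_0(0)=-\epsilon n$. Now $J(z)\le c$ means $v-\kappa c\le c$. By (\ref{linear}), with probability tending to one, $X'_{N(n')}(n')\le N(n')$ for all $n'\le n$. The last retired hole thus always has $X_\ell\ge X'_\ell$. Retirement only increases a move, so comparison extends this inequality, period by period, to all later holes. Letting $\epsilon\to0$ proves (\ref{fast}).

(v) {\em The critical rate.} Consider a modified boundary, at which the lowest hole retires with probability $v\phi/(1+v\phi)$ in place of (\ref{retire}). Here $\phi=\varphi_+(k|k)$ and $v=v(z)$. This boundary has an explicit steady state. The higher gaps are as in Sec.~III, and the level $k$ of the lowest hole is independent of them, with weight
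\[
z^k(\Sigma_k+vx^k),\qquad \Sigma_k=1+x+\dots+x^k .
\]

To check this, note that a descent by $m$ to level $m'$ has weight $(xz)^mz^{m'}$. Retirement from level $k$ has weight $v(xz)^k$, and leaves the next hole at level $1+k+m'_2$, where $m'_2$ is the unused part of its gap. In both cases the new higher gaps are independent of the new lowest level and have the old law. With $\Sigma_{-1}=0$, the new lowest level has weight
\[
\frac{z^k}{1-xz}+v(1-z)z^{k-1}\Sigma_{k-1}=z^k(\Sigma_k+vx^k),
\]
as required. Summing the weights shows that the retirement probability per period is $J(z)$.

For $0\le\phi\le1$ we have $1+a\phi\le e^{a\phi}\le1+(e^a-1)\phi$. The true boundary is therefore faster than the modified one if $v\le a$, and slower if $v=e^a-1$. The empty column lies above the steady state, so $c\ge J(z)$ whenever $v(z)\le a$. This is the first inequality in (\ref{za}).

Suppose the second fails, so that $v(z)=e^a-1$ for some $z<z_a$. By (iv), the limit of $X_{\xi n}(n)/n$ leaves the point $(c,c)$ with slope $-\kappa(z_a)<-\kappa(z)$. At time $n$, start the modified steady state $z$ with $(c+\epsilon)n$ holes retired. It lies above the race on all labels up to $(c+\delta)n$, for some $\delta>0$ independent of $\epsilon$. Higher labels do not act on these. In the next $\delta n$ periods the race retires the holes up to $(c+c\delta)n$, so the modified process must do so too. Hence $c\delta\le\epsilon+J(z)\delta$. For small $\epsilon$ this contradicts $J(z)<c$, which completes the derivation of (\ref{za}) and (\ref{crit}).

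\medskip
{\em All columns of a rapidly refreshed ring.} The configurations $\eta=(\eta_1,\dots,\eta_j)$ met by successive tapes in the first $j$ columns of a ring form a finite Markov chain. Take any steady state of this chain. Let $s_j$ be the mean net number of upward steps per period in column $j$, so that its power is $E_0s_j/\tau$.

Consider the East model \cite{East} on $L$ periodic sites. In it, bit $i$ can flip only if bit $i-1$ is zero. We take the rates $\chi\omega_u$ for $0\to1$ and $\chi\omega_d$ for $1\to0$, with $\chi=M(L-M)/[L(L-1)]$. Let $\mathcal E(t)$ be its mean number of ones at time $t$, starting from all zeros. As $\tau\to0$ at fixed rates,
\begin{equation}\label{east}
s_j=\tau\,\mathcal E'(j\tau)+O(\tau^{3/2}),
\end{equation}
uniformly for $j\tau\le t_0$, for any fixed $t_0$.

The East model connects all tapes except the one with no zeros. It relaxes to the law $\mu_{\rm eq}$ of independent bits of mean $p$, conditioned on not all being one. Hence
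\begin{equation}\label{sumrule}
\lim_{t\to\infty}\lim_{\tau\to0}\sum_{j\le t/\tau}s_j=L\,\frac{p-p^L}{1-p^L}.
\end{equation}
The loading $M$ affects how the work is shared among the columns, but not its total.

To derive (\ref{east}), let the row vector $q_j(\eta)$ be the law of the tape leaving column $j$, given $\eta$. Then $q_j=q_{j-1}[1+\tau G_{\eta_j}+O(\tau^2)]$, where $G_{\eta_j}$ generates the bit flips (\ref{move}) available in the configuration $\eta_j$. Its uniform average over $\eta_j$ is the East generator $G$. Put $\bar q_j=q_0e^{j\tau G}$ and $\delta_j=\langle\|q_j-\bar q_j\|\rangle$. Below, $C$ denotes constants depending only on $L$, $t_0$ and the rates. Telescoping gives
\[
q_j-\bar q_j=\tau\sum_{k\le j}q_{k-1}(G_{\eta_k}-G)e^{(j-k)\tau G}+O(\tau).
\]
Replacing $q_{k-1}$ by $\bar q_{k-1}$ costs at most $C\tau\sum_{k<j}\delta_k$ in the mean. Each component of the remaining sum has the form $Y_0=\tau\sum_kF_k(\eta_k)$, with $F_k$ bounded and of zero uniform average.

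Given $\eta$, column $k$ is updated by the matrix $1+\tau H[q_{k-1}]+O(\tau^2)$. Here $H[q]$ is the exclusion generator whose up and down rates between levels $i-1$ and $i$ are $\omega_u$ and $\omega_d$ times the $q$-probabilities of the bit pairs $00$ and $01$. The rates of $H_k=H[\bar q_{k-1}]$ do not depend on $i$, and the upward rate is at least $\omega_ue^{-L\omega_ut_0}$. So $H_k$ preserves the uniform law, and its symmetric part has a gap bounded below. It follows that $\|e^{tH_k}F_k\|\le Ce^{-t/C}$.

For $n\le0$, define
\[
Y_n=\tau\sum_{k\le j}\big(e^{|n|\tau H_k}F_k\big)(\eta_k(n)),
\]
which vanishes as $n\to-\infty$. The conditional mean of $Y_{n+1}-Y_n$ is bounded in size by
\[
C\tau^2e^{-|n|\tau/C}\Big(1+\sum_{k<j}\|q_k-\bar q_k\|\Big).
\]
Its conditional variance is at most $C\tau^2e^{-|n|\tau/C}$, because the number of moves made on one tape is dominated by a Poisson variable of mean $L\Omega t_0$. Summing over $n$ bounds $\langle|Y_0|\rangle$, and we obtain
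\[
\delta_j\le C\tau\sum_{k<j}\delta_k+C\sqrt\tau .
\]
By Gronwall's inequality, $\delta_j\le C\sqrt\tau$.

Any bounded $F$ of zero uniform average can be written as $H_j\tilde F$ with $\tilde F$ bounded. Stationarity gives $\langle H[q_{j-1}]\tilde F\rangle=O(\tau)$, and so $\langle F(\eta_j)\rangle=O(\sqrt\tau)$. Thus $\eta_j$ is uniform up to $O(\sqrt\tau)$, and
\[
\langle q_j-q_{j-1}\rangle=\tau\bar q_{j-1}G+O(\tau^{3/2}).
\]
Since $s_j$ is the mean number of ones that column $j$ adds to a tape, this is (\ref{east}).

\medskip
{\em Absence of exponential relaxation.} Both (\ref{expo}) and the leading term of (\ref{east}) decay exponentially in $j$. At fixed $\tau$, however, the tapes never reach equilibrium that fast. Let $D_j(n)$ be the relative entropy of $n$ consecutive tapes leaving column $j$, with respect to independent tapes of law $\mu_{\rm eq}$. For all $L$, $M$, $T$ and $\tau$, and any initial state,
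\begin{equation}\label{Dbound}
\liminf_{n\to\infty}\frac{D_j(n)}n\ge4\Big\lfloor\frac L2\Big\rfloor p(1-p)\sin^2\frac{\pi}{2j+4}.
\end{equation}

The cause is a conservation law. By (\ref{move}), the passage of one tape changes the total occupation of level $i$ in the first $j$ columns by $b_i-b_{i+1}$, where $b$ is the outgoing tape. This occupation stays in $\{0,\dots,j\}$.

For independent bits of mean $p$, the occupation would instead perform a random walk, with steps $\pm1$ of probability $p(1-p)$ each. Restricted to $\{0,\dots,j\}$, its transition matrix $A$ has the largest eigenvalue
\[
\lambda_j=1-4p(1-p)\sin^2[\pi/(2j+4)].
\]
Take $r=\lfloor L/2\rfloor$ disjoint pairs $(i,i+1)$. Under $\mu_{\rm eq}$ their joint restricted matrix is $(A^{\otimes r}-p^L)/(1-p^L)$. It is symmetric with nonnegative entries, and its largest eigenvalue is at most $\lambda_j^r$. The output sequences that can actually occur therefore have equilibrium probability at most $(j+1)^r\lambda_j^{rn}$. By Jensen's inequality, $D_j(n)$ is at least minus the logarithm of this probability, which gives (\ref{Dbound}).

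Entries obey the same conservation law. The bound therefore also holds for any $L$ consecutive levels of the race, with unconditioned bits as the reference.

\medskip
{\em An exactly solvable hierarchy.} Take $L=2$, $M=1$ and $E_0=k_BT\ln2$, so that $x=1/2$ and $\theta=(1-e^{-\Omega\tau})/3$. Define
\[
K=\theta(2-3\theta),\qquad \Delta=(1-\theta)^2-(1-2\theta)^2w .
\]
For every $\tau$, the generating function $S(w)=\sum_js_jw^j$ is
\begin{equation}\label{gf}
S(w)=\frac{Kw}{2\Delta-\theta^2(1-w)+\theta\sqrt{(1-w)\Delta}} .
\end{equation}
The hierarchy is strict, $s_1>s_2>\dots>0$, with
\begin{equation}\label{tail}
\sum_js_j=\frac12,\qquad
s_j\sim\frac18\sqrt{\frac{\theta}{\pi(2-3\theta)}}\;j^{-3/2}.
\end{equation}
The total agrees with (\ref{sumrule}), now at every refresh period. For $\Omega\tau\to\infty$ the sequence begins $1/3,\ 1/12,\ 5/192$.

To derive this, let $\sigma=\pm1$ be the level of a machine. Set $\beta=0$ for a tape of zeros, and $\beta=\pm1$ for a tape with a single one at level $\mp1$. Two ones never occur. If $\beta=0$, the machine climbs with probability $\theta$. If $\beta=-\sigma$, it falls with probability $\theta/x=2\theta$. If $\beta=\sigma$, it is blocked. One period therefore acts as
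\[
(\sigma,\beta)\to(\sigma-2\zeta,\ \beta+\zeta),
\]
where $\zeta=\sigma$ with probability $\theta(1-\sigma\beta)$, and $\zeta=0$ otherwise. At this temperature the mean of $\zeta$ is linear:
\[
\zeta=\theta(\sigma-\beta)+\varepsilon .
\]
The noise $\varepsilon$ has zero mean given all earlier updates. Noises belonging to different columns or different tapes are thus uncorrelated.

Let $P_j=\langle\beta^2\rangle$ after column $j$, with $P_0=0$, and let $C_j=\langle\sigma\beta\rangle$ on entry to it. Since $\beta^2$ counts the ones,
\begin{align*}
s_j&=P_j-P_{j-1}=\theta(1+C_j-2P_{j-1}),\\
\langle\varepsilon_j^2\rangle&=\theta(1-C_j)-\theta^2(1+P_{j-1}-2C_j).
\end{align*}
Eliminating $C_j$ gives
\begin{equation}\label{noise}
\langle\varepsilon_j^2\rangle=K(1-P_{j-1})-(1-2\theta)s_j .
\end{equation}

Now pass to the frequency $\nu$ conjugate to $n$. As $|1-2\theta|<1$, the recursion for $\sigma$ can be solved and substituted, with the result
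\[
\hat\beta_j=\frac{[(1-\theta)e^{i\nu}-1+3\theta]\,\hat\beta_{j-1}+(e^{i\nu}-1)\,\hat\varepsilon_j}{e^{i\nu}-1+2\theta}.
\]
The input $\beta_{j-1}$ is linear in the noises of earlier columns, so it is uncorrelated with $\varepsilon_j$ at all times. The spectral density $I_j(\nu)$ of $\beta_j$ therefore satisfies $I_0=0$ and
\begin{equation}\label{spec}
I_j=\lambda I_{j-1}+(1-\lambda)\langle\varepsilon_j^2\rangle/K ,
\end{equation}
where
\[
1-\lambda=\frac{Kd}{4\theta^2+(1-2\theta)d},\qquad d=2-2\cos\nu .
\]

The frequency average of $I_j$ is $P_j$, and $\sum_jP_jw^j=S/(1-w)$. Multiplying (\ref{spec}) by $w^j$, summing, and using (\ref{noise}), we find
\[
\frac S{1-w}=\Lambda\left[\frac{w(1-S)}{1-w}-\frac{1-2\theta}K\,S\right],
\]
with
\[
\Lambda=\int_0^{2\pi}\frac{d\nu}{2\pi}\,\frac{1-\lambda}{1-\lambda w}
=\frac K{\Delta+\theta\sqrt{(1-w)\Delta}} .
\]
For the integral we used that $1/(c_1+c_2d)$ has the average $[c_1(c_1+4c_2)]^{-1/2}$. Here $c_1=4\theta^2(1-w)$ and $c_2=(1-2\theta)(1-w)+Kw=\Delta-\theta^2(1-w)$. Solving for $S$ gives (\ref{gf}).

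The denominator of (\ref{gf}) equals
\[
2K+(2-8\theta+7\theta^2)(1-w)+\theta\sqrt{1-w}\,\sqrt\Delta ,
\]
and $2-8\theta+7\theta^2>0$ for $\theta\le1/3$. It is positive for real $w<1$, and has a negative imaginary part when ${\rm Im}\,w>0$. So $S/w$ is analytic off $[1,\infty)$, preserves the upper half plane, is positive on $(-\infty,1)$, and vanishes at $-\infty$. Any such function has the form $\int_1^\infty d\mu(t)/(t-w)$ with a positive measure $\mu$ \cite{Akhiezer}. Hence
\[
s_j=\int_1^\infty t^{-j}\,d\mu(t).
\]
Since $\Delta=K$ at $w=1$, we have $S(1)=1/2$. This is the sum rule, and it shows that $\mu$ has no atom at $t=1$. The $s_j$ are therefore positive and strictly decreasing. The jump of $S/w$ across the cut gives $\mu$ the density $\theta\sqrt{t-1}/(4\pi\sqrt K)$ to leading order near $t=1$. Laplace's method then yields (\ref{tail}).

Equation (\ref{spec}) shows where the power law comes from. The conservation law forces $\lambda=1$ at $\nu=0$. The fresh tapes carry no fluctuations, and after $j$ columns these are still missing in a band $|\nu|\lesssim j^{-1/2}$. Here the missing variance is the work not yet extracted, and its decrement is of order $j^{-3/2}$. A similar suppression of fluctuations downstream of a boundary is known for the anchored Toom interface \cite{DLSS}. The exponent for other rings and temperatures, and for the later columns of the race, remains open.

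\end{document}
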